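\documentclass[a4paper,11pt]{amsart}
\usepackage{mathpazo,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Strong inflexibility of aspherical manifolds]
      {Strong inflexibility of locally homogeneous manifolds and nilmanifold bundles}
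\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine, in all dimensions, which closed aspherical locally
  homogeneous manifolds are detected by a finite functorial semi-norm,
  i.e., receive only finitely many mapping degrees from each
  manifold. The same criterion holds for nilmanifold bundles over
  aspherical manifolds of dimension at least three with hyperbolic
  fundamental group. In particular, we answer the question of Fauser
  and L\"oh on circle bundles, and we obtain strongly inflexible
  nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

An oriented closed connected manifold~$M$ is \emph{strongly
inflexible} if, for each manifold~$N$ of the same dimension, the
set~$D(N,M)$ of degrees of maps~$N \to M$ is finite. These are exactly
the manifolds on which some finite functorial semi-norm is non-zero
(see Section~\ref{subsec:term}). The basic examples have non-zero
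simplicial volume. Fauser and L\"oh~\cite{FL} used examples with zero
simplicial volume to show that finite functorial semi-norms can detect
more than the $\ell^1$-semi-norm.

This leaves the problem of deciding which manifolds are strongly
inflexible. In dimension~$3$, it was posed by Reznikov and
Wang~\cite{Rez,Wang} and solved by Derbez, Sun, and Wang~\cite{DSW};
the geometric case rests on work of Brooks and Goldman~\cite{BG}. In
higher dimensions, the main sources of aspherical examples are
simplicial volume, products~\cite{FL}, and volumes of representations
into Lie groups with a cocompact semisimple subgroup~\cite{DLSW}. We
solve the problem for two classes of aspherical manifolds, in terms of
a single obstruction:

\begin{defi}[dilation]\label{def:dil}
  Let $\Lambda$ be a finitely generated torsion-free nilpotent normal
  subgroup of a group~$\Gamma$, and let $\fl$ be the Lie algebra of
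  its real Malcev completion. For every cocycle~$c \in Z^1(\Gamma;\fl)$
  there is a unique derivation~$\delta_c$ of~$\fl$ with
  \[ c(x) = \tfrac{d}{dt}\big|_{t=0}\; e^{t\delta_c}(x)\cdot x^{-1}
     \qquad\text{for all~$x \in \Lambda$}.
  \]
  We write $\tr c := \tr \delta_c$. If $\tr c \neq 0$, then $c$ is a
  \emph{dilation of~$\Gamma$} (along~$\Lambda$).
\end{defi}

\begin{thm}\label{thm:main}
  Let $M$ be an oriented closed connected aspherical manifold of
  positive dimension. Suppose that
  \begin{itemize}
  \item[(a)] $M$ admits a locally homogeneous Riemannian metric, or
  \item[(b)] $M$ is a nilmanifold bundle over an oriented closed
    aspherical manifold of dimension at least~$3$ with Gromov
    hyperbolic fundamental group.
  \end{itemize}
  Then the following are equivalent:
  \begin{enumerate}
  \item The manifold~$M$ is strongly inflexible.
  \item Some finite functorial semi-norm is non-zero on~$[M]_\R$.
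  \item The secondary simplicial volume of~$M$ is unbounded.
  \item No finite index subgroup of~$\pi_1(M)$ admits a dilation.
  \end{enumerate}
\end{thm}

Condition~(4) is necessary for \emph{all} closed aspherical manifolds
(Theorem~\ref{thm:flex}). In case~(a), the answer depends only on the
geometry. By a \emph{contractible geometry}~$(X,G)$ we mean a smooth,
proper, effective, transitive action of a connected Lie group~$G$ on a
contractible manifold~$X$. It is \emph{maximal} if the action does not
extend to such an action of a larger connected group. Every manifold
in~(a) has a finite covering modelled on a maximal contractible
geometry.

\begin{thm}\label{thm:geom}
  Let $(X,G)$ be a maximal contractible geometry, and let $\Gamma
  \subset G$ be a torsion-free uniform lattice. Then $\Gamma\backslash
  X$ is strongly inflexible if and only if all one-parameter groups of
  automorphisms of~$G$ preserve the Haar measure.
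\end{thm}

\begin{cor}\label{cor:nil}
  A nilmanifold is strongly inflexible if and only if all derivations
  of its Lie algebra have trace zero. In particular, there is a finite
  functorial semi-norm that is non-zero on the homology of a nilpotent
  group in positive degree.
\end{cor}

In case~(b), the monodromy and the extension class are arbitrary, and
it suffices to test dilations along the fundamental group of the fibre
(Theorem~\ref{thm:bundle}). For torus bundles this reads as follows:

\begin{cor}\label{cor:torus}
  Let $M \to B$ be a torus bundle as in~(b). Let $V$ be the first
  rational homology of the fibre, and let $e \in H^2(B;V)$ be the Euler
  class. Then $M$ is strongly inflexible if and only if $e$ has a
  non-zero component in~$H^2(B;V_2)$ for every decomposition $V = V_1
  \oplus V_2$ of $\pi_1(B)$-modules with~$V_2 \neq 0$.

  In particular, an oriented circle bundle over~$B$ is strongly
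  inflexible if and only if its Euler class is not torsion.
\end{cor}

The last statement answers a question of Fauser and
L\"oh~\cite[Section~3.3]{FL}. The closest earlier results concern
self-maps of such circle bundles~\cite{Neo} and maps whose domain is a
circle bundle as well~\cite{NSTWW}. If $B$ is a hyperbolic
$3$-manifold with~$b_1(B) > 0$, we obtain strongly inflexible
aspherical $4$-manifolds with zero simplicial volume, so that the
theorems of Fauser and L\"oh also hold in dimension~$4$.

Our method for bundles also gives an inheritance result:

\begin{thm}\label{thm:inherit}
  Let $M \to B$ be a fibre bundle of oriented closed connected
  manifolds, where $B$ is aspherical, $\dim B \geq 2$, and $\pi_1(B)$
  is hyperbolic. If the fibre is strongly inflexible, then so is~$M$.
\end{thm}

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} fixes terminology and relates volumes of
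representations to traces of derivations. In Section~\ref{sec:flex},
we turn dilations into infinite sets of degrees. Locally homogeneous
manifolds are treated in Section~\ref{sec:geom} and bundles in
Section~\ref{sec:bundles}. The proof of Theorem~\ref{thm:main} is
completed in Section~\ref{sec:final}.

\section{Semi-norms and volumes}\label{sec:prelim}

We first collect the facts on semi-norms and on volumes of
representations that will be used below. Unless stated otherwise,
manifolds are smooth, oriented, closed, and connected.

\subsection{Terminology}\label{subsec:term}

A \emph{finite functorial semi-norm} in degree~$d$ assigns to each
space~$P$ a real-valued semi-norm on~$H_d(P;\R)$, in such a way that
continuous maps do not increase semi-norms. The \emph{secondary
simplicial volume} of~$M$ is the sequence
$\Sigma(M) := (\|j \cdot [M]_\Z\|_{1,\Z})_{j \in \N}$, where
$\|\cdot\|_{1,\Z}$ is the minimal $\ell^1$-norm of an integral
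singular cycle in the given class.

\begin{prop}[{\cite[Section~7.1]{CL}, \cite[Corollary~5.5]{Loeh}}]\label{prop:known}
  For a manifold~$M$, the following are equivalent: $M$ is strongly
  inflexible; some finite functorial semi-norm is non-zero
  on~$[M]_\R$; the sequence~$\Sigma(M)$ has no bounded subsequence.
\end{prop}

\begin{rem}[finite coverings]\label{rem:cover}
  If a finite covering~$M'$ of~$M$ is strongly inflexible, then so
  is~$M$. Indeed, every map~$N \to M$ lifts to a map~$N' \to M'$, where
  $N'$ is one of the finitely many coverings of~$N$ whose degree is at
  most that of~$M' \to M$.
\end{rem}

We will also use Thom's theorem that every rational homology class has
a positive multiple that is represented by a map from a closed
oriented manifold~\cite{Thom}. In positive degree and for
path-connected spaces, this manifold can be taken to be connected.

\subsection{Volumes of representations}

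Let $G$ be a connected unimodular Lie group, let $K$ be a maximal
compact subgroup, and let $\omega$ be an invariant volume form on~$X
:= G/K$. Let $N$ be a manifold of dimension~$d := \dim X$. The
\emph{volume}~$\vol(\rho)$ of a representation~$\rho \colon \pi_1(N)
\to G$ is the integral of~$\omega$ over a section of the associated
flat $X$-bundle. If $\rho$ is induced by a map~$f$ to a closed
manifold~$\Gamma \backslash X$, then
\[ \vol(\rho) = \deg f \cdot \vol(\Gamma\backslash X).
\]

For a finite-dimensional $G$-module~$V$, we consider the relative Lie
algebra complex $C^i(\fg,K;V) = \Hom_K(\bigwedge^i(\fg/\fk),V)$. A
section as above is a $K$-reduction of the flat $G$-bundle, and the
flat connection restricts to a $\fg$-valued $1$-form~$\theta$ on this
reduction. Substituting~$\theta$ maps $C^*(\fg,K;V)$ to the de~Rham
complex of~$N$ with twisted coefficients~$V$. We write $\rho^*$ for
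the induced map in cohomology. Define $\xi_G \in
C^{d-1}(\fg,K;\fg^*)$ by
\[ \xi_G(y_2,\dots,y_d)(y) := \omega(y,y_2,\dots,y_d).
\]
Variation formulas of the following type are standard in the study of
volume rigidity~\cite{BCG,DLSW}. The point for us is the criterion in
the first part.

\begin{prop}[variation of volume]\label{prop:var}
  \hfil
  \begin{enumerate}
  \item The cochain~$\xi_G$ is a cocycle. It is a coboundary if all
    derivations of~$\fg$ that vanish on~$\fk$ have trace zero.
  \item Let $(\rho_t)_t$ be a $C^2$-path in~$\Hom(\pi_1(N),G)$, and let
    $\kappa_t := \dot\rho_t \cdot \rho_t^{-1}$ be the corresponding
    $\fg$-valued cocycle. Then
    \[ \tfrac{d}{dt}\vol(\rho_t)
       = \pm\bigl\langle [\kappa_t] \cup \rho_t^*[\xi_G], [N]\bigr\rangle.
    \]
  \end{enumerate}
\end{prop}

\begin{proof}
  The wedge product
  \[ C^i(\fg,K;\fg) \times C^{d-i}(\fg,K;\fg^*)
     \longrightarrow C^d(\fg,K;\R) = \R\cdot\omega
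  \]
  is a perfect pairing, because $K$ is compact. As $G$ is unimodular,
  the differential vanishes on~$C^{d-1}(\fg,K;\R)$. Hence, the two
  differentials are adjoint up to sign. For $\delta \in
  C^1(\fg,K;\fg)$, viewed as an endomorphism of~$\fg$, we have $\delta
  \wedge \xi_G = \tr\delta\cdot\omega$. The $1$-coboundaries are inner
  derivations and so have trace zero; thus, $\xi_G$ is a cocycle. The
  $1$-cocycles are the derivations that vanish on~$\fk$, and $\xi_G$
  is a coboundary if it annihilates all of them.

  For the second part, we identify the $K$-reductions for
  different~$t$ and obtain a path of forms~$\theta_t$. The
  derivative~$\dot\theta_t$ is a closed $1$-form on~$N$ with twisted
  coefficients~$\fg$ that represents~$\pm[\kappa_t]$. Now integrate
  $\frac{d}{dt}\omega(\theta_t) = \dot\theta_t \wedge
  \xi_G(\theta_t)$.
\end{proof}

\begin{rem}\label{rem:poly}
  If $G$ is simply connected and nilpotent, then $\vol(\rho)$ is a
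  polynomial in the images of the generators of~$\pi_1(N)$. To see
  this, triangulate~$N$ and integrate~$\omega$ over simplices that are
  constructed by iterated coning along cosets of one-parameter
  subgroups.
\end{rem}

\section{Dilations and infinite sets of degrees}\label{sec:flex}

A dilation is only a first order deformation and need not come from a
self-map. We will use weights to extend it, on the level of homology,
to a polynomial family of maps from another manifold. Weights were
used in a related way for simply connected manifolds by Costoya,
Mu\~noz, and Viruel~\cite{CMV}.

\begin{thm}\label{thm:flex}
  Let $M$ be an aspherical manifold such that a finite index subgroup
  of~$\pi_1(M)$ admits a dilation. Then there are a manifold~$N$ and
  an integer~$m \neq 0$ with $m\cdot\Z \subset D(N,M)$. In particular,
  $\Sigma(M)$ is bounded.
\end{thm}

\begin{proof}
  Passing to a finite covering, we may assume that $\Gamma :=
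  \pi_1(M)$ has a dilation~$c$ along~$\Lambda$. As $\Gamma$ is
  finitely generated and $\tr$ is linear, we can take $c$ to have
  values in the rational Malcev Lie algebra~$\fl_\Q$. Let $d := \dim
  M$, $k := \dim \fl$, and $Q := \Gamma/\Lambda$. For a commutative
  $\Q$-algebra~$A$, let $L(A) := \exp(\fl_\Q \otimes A)$ and
  \[ \Gamma_A := (L(A) \rtimes \Gamma) \bigm/ \{(x^{-1},x) \mid x \in \Lambda\}.
  \]
  This is an extension of~$Q$ by~$L(A)$ that contains~$\Gamma$ and is
  functorial in~$A$.

  As first step, we construct a natural map $\vol_A \colon
  H_d(\Gamma_A;\Q) \to A$. The groups $\Gamma$ and~$\Lambda$ satisfy
  Poincar\'e duality in dimensions $d$ and~$k$. Therefore, the
  Hochschild--Serre spectral sequence with coefficients~$\Q\Gamma$
  shows that $H^p(Q;\Q Q) = 0$ for~$p \neq d-k$. The $\Q Q$-modules
  $H^q(\Lambda;\Q Q)$ are free of finite rank. Hence, the spectral
  sequence with coefficients~$\Q Q$ shows that inflation is an
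  isomorphism
  \[ H^{d-k}(Q;\Q Q) \cong H^{d-k}(\Gamma;\Q Q).
  \]
  So there is a class~$\beta \in H^{d-k}(Q;\Q Q)$ with $\beta \cap [M]
  = [\Lambda]$ in $H_k(\Gamma;\Q Q) = H_k(\Lambda;\Q)$.

  The rational homology of a nilpotent $\Q$-Lie algebra is naturally
  isomorphic to that of the associated group (by~\cite{Pickel} and
  passage to direct limits). We define $\vol_A$ as the composition
  \[ H_d(\Gamma_A;\Q) \xrightarrow{\;\beta\cap\;} H_k(L(A);\Q)
     \cong H_k(\fl_\Q\otimes A;\Q) \longrightarrow A.
  \]
  Here, the last map is induced by $\bigwedge^k_\Q(\fl_\Q \otimes A)
  \to \bigwedge^k_A(\fl_\Q\otimes A) \cong A$, normalised by
  $[\Lambda] \mapsto 1$. Thus, $\vol_A[M] = 1$.

  Let $\Q[\varepsilon] := \Q[t]/(t^2)$. The dilation defines a
  homomorphism $\varphi \colon \Gamma \to \Gamma_{\Q[\varepsilon]}$
  over~$Q$ by $\varphi(\gamma) := \exp(\varepsilon c(\gamma))
  \cdot\gamma$. On~$\Lambda$, it is induced by the Lie algebra
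  homomorphism~$1 + \varepsilon\delta_c$. Therefore,
  \begin{equation}\label{eq:first}
    \vol_{\Q[\varepsilon]}(\varphi_*[M]) = \det(1+\varepsilon\delta_c)
    = 1 + \varepsilon\cdot\tr c.
  \end{equation}

  As second step, we lift the linear term to~$\Q[t]$. Let $U :=
  \exp(\fl_\Q\otimes t\Q[t])$ and $\overline U :=
  \exp(\fl_\Q\otimes\Q\varepsilon)$, and consider
  \[ E := U \rtimes \Gamma \subset \Gamma_{\Q[t]}
     \qquad\text{and}\qquad
     \overline E := \overline U \rtimes \Gamma \subset \Gamma_{\Q[\varepsilon]}.
  \]
  The substitution~$\mu \colon t \mapsto 2t$ acts on both groups. The
  Lie algebra chain complexes of~$U$ and~$\overline U$ are graded by
  the degree in~$t$, and $\mu$ acts on the part of weight~$w$
  by~$2^w$. In weight~$1$, the two complexes coincide. The
  Hochschild--Serre spectral sequences then show that $\mu$ acts
  locally finitely on $H_d(E;\Q)$ and~$H_d(\overline E;\Q)$, and that
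  the projection $E \to \overline E$ induces an isomorphism between the
  generalised eigenspaces for the eigenvalue~$2$.

  Let $\alpha \in H_d(E;\Q)$ be the class in this generalised
  eigenspace that maps to the corresponding component
  of~$\varphi_*[M]$. As $\vol$ is natural, it commutes with~$\mu$ and
  with the projection. So Equation~\eqref{eq:first} gives
  \[ \vol_{\Q[t]}(\alpha) = t\cdot\tr c.
  \]

  Finally, we represent a positive multiple~$q\cdot\alpha$ by a
  manifold~$N$ and a homomorphism~$\pi_1(N) \to E$. Its image lies in
  the group generated by~$\Gamma$ and finitely many~$u_i \in U$. The
  Malcev coordinates of the~$u_i$ are rational polynomials without
  constant term. Hence, there is an integer~$s_0 > 0$ with $u_i(s) \in
  \Lambda$ for all~$i$ and all~$s \in s_0\Z$. For such~$s$, evaluation
  at~$s$ gives a homomorphism~$\pi_1(N) \to \Gamma$, and thus a map~$N
  \to M$ of degree~$q\cdot s\cdot\tr c$. This proves the first claim.

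  In particular, $\|jm\cdot[M]_\Z\|_{1,\Z} \leq \|[N]_\Z\|_{1,\Z}$ for
  all~$j \in \Z$. Division with remainder and the triangle inequality
  show that $\Sigma(M)$ is bounded.
\end{proof}

\section{Locally homogeneous manifolds}\label{sec:geom}

Proposition~\ref{prop:var} can only show that the volume is constant
along paths, and representation spaces of non-algebraic groups can
have infinitely many components. We will prove that this does not
happen for maximal geometries (Sections~\ref{subsec:tame}
and~\ref{subsec:comp}) and then derive Theorem~\ref{thm:geom}
(Section~\ref{subsec:pfgeom}).

\subsection{Maximal geometries are tame}\label{subsec:tame}

\begin{defi}[tame group]
  A connected Lie group~$G$ is \emph{tame} if its centre is a vector
  group and
  \[ G = \exp(I_1 y_1) \cdots \exp(I_r y_r)
  \]
  with~$y_i \in \fg$, where for each~$i$ either $I_i = [-1,1]$, or
  $I_i = \R$ and all eigenvalues of~$\ad y_i$ are real.
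\end{defi}

For example, simply connected nilpotent groups are tame. The next
proof uses the classical technique of enlarging a transitive group by
a torus of automorphisms; compare~\cite{GW}.

\begin{prop}\label{prop:tame}
  If $(X,G)$ is a maximal contractible geometry, then $G$ is tame.
\end{prop}

\begin{proof}
  As $X$ is contractible, $X = G/K$ with $K$ maximal compact. As the
  action is effective, $G$ has no non-trivial compact normal
  subgroups. We first record a consequence of maximality:
  \begin{itemize}
  \item[$(*)$] If $G$ is a closed normal cocompact subgroup of a
    connected Lie group~$G'$, then $G' = G \times C$ with $C$ compact.
  \end{itemize}
  Indeed, let $K' \supset K$ be a maximal compact subgroup
  of~$G'$. Then $G' = GK'$~\cite{Iwasawa} and $K' \cap G = K$. So the
  action on~$X$ extends to a proper action of~$G'$. Its kernel~$C$ is
  compact and meets~$G$ trivially, and $G' = GC$ by maximality.

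  The centre~$Z$ of~$G$ is compactly generated and has no non-trivial
  compact subgroups, so $Z \cong \R^a \times \Z^b$. The central
  product $G' := (G \times \R^{a+b})/Z$ has centre~$\R^{a+b}$, and
  $G'/G$ is a $b$-torus. By~$(*)$, the group~$G'$ contains a central
  $b$-torus. Hence, $b = 0$.

  Let $y \in \fg$ be fixed by~$K$. Let $\eta$ be the derivation
  of~$\fg$ that acts on the generalised eigenspace of~$\ad y$ for the
  eigenvalue~$\lambda$ by~$i\cdot\operatorname{Im}\lambda$. The
  closure of~$\exp(\R\eta)$ is a torus~$T \subset \Aut(\fg)$ that
  fixes~$\fk$ pointwise. Because $\pi_1(K) \cong \pi_1(G)$, this torus
  acts on~$G$. Applying~$(*)$ to~$G \rtimes T$, we see that $T$ acts by
  conjugation with the elements of a torus in~$G$. Therefore, $y = y'
  + y''$, where $\exp(\R y')$ is relatively compact and $\ad y'' = \ad
  y - \eta$ has real eigenvalues.

  We have $\fg = \fg^K + [\fg,\fg]$. Thus, $G$ is the product
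  of~$[G,G]$ and finitely many groups of the form $\exp(\R y')$
  and~$\exp(\R y'')$. Moreover, $[G,G] \subset S\cdot L$, where $S$ is
  a Levi subgroup and $L$ is the nilradical. Let $S = K_S A_S N_S$ be
  an Iwasawa decomposition. The groups $A_S$, $N_S$, $L$, and~$Z$ are
  finite products of one-parameter subgroups whose generators have
  real eigenvalues on~$\fg$. As $\Ad(K_S)$ is compact, $K_S$ lies in
  the product of~$Z$ and a compact set. Finally, every compact subset
  of the connected group~$G$ lies in a finite product of
  sets~$\exp([-1,1]\,y)$.
\end{proof}

\subsection{Components of representation spaces}\label{subsec:comp}

We use the o-minimality of~$\R_{\mathrm{an},\exp}$ and cell
decomposition~\cite{vdDM}: for each~$p$, a set definable in an
o-minimal expansion of the real field is a finite union of
$C^p$-cells, each definably $C^p$-diffeomorphic to some~$\R^l$. We
also use the following case of a theorem of Speissegger~\cite{Spe}:
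every such structure has an o-minimal expansion that contains all
$C^2$-functions~$\R^l \to \R$ whose partial derivatives are definable
in the original structure.

\begin{prop}\label{prop:comp}
  Let $G$ be tame and let $\pi$ be a finitely presented group. Then
  $\Hom(\pi,G)$ is a finite union of subsets in each of which any two
  points are joined by a $C^2$-path.
\end{prop}

\begin{proof}
  Let $\Omega := I_1 \times\dots\times I_r$, and let $\psi \colon
  \Omega \to G$ be the surjection given by the product
  decomposition. Then $\Ad\circ\,\psi$ and the logarithmic
  derivative~$d\psi\cdot\psi^{-1}$ are definable
  in~$\R_{\mathrm{an},\exp}$. If $\pi$ has $n$ generators, its
  relators define maps~$r_j \colon \Omega^n \to G$. By the product
  rule, $\Ad\circ\, r_j$ and $dr_j\cdot r_j^{-1}$ are definable as well.

  In particular, the subset of~$\Omega^n$ on which all~$r_j$ have
  values in the centre~$\R^a$ is definable. We decompose it into
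  $C^2$-cells. On each cell, the~$r_j$ are $\R^a$-valued
  $C^2$-functions with definable partial derivatives. By Speissegger's
  theorem, the set~$\{r_j = 1 \text{ for all~$j$}\}$ is definable in an
  o-minimal structure. So it is a finite union of $C^2$-cells. It maps
  onto~$\Hom(\pi,G)$.
\end{proof}

\subsection{The classification}\label{subsec:pfgeom}

We need a theorem of Mostow~\cite[Lemma~3.9]{Mostow} (see
also~\cite{Geng}): if no compact factor of a Levi subgroup of a
connected Lie group acts trivially on the radical, then every lattice
meets the nilradical in a lattice. The hypothesis holds for groups
without non-trivial compact normal subgroups.

\begin{thm}\label{thm:tamegeom}
  Let $(X,G)$ be a contractible geometry with $G$ tame, and let
  $\Gamma \subset G$ be a torsion-free uniform lattice.
  \begin{enumerate}
  \item If all one-parameter groups of automorphisms of~$G$ preserve
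    the Haar measure, then $\Gamma\backslash X$ is strongly inflexible.
  \item Otherwise, $\Gamma$ admits a dilation.
  \end{enumerate}
\end{thm}

\begin{proof}
  As $G$ contains a lattice, it is unimodular. Derivations of~$\fg$
  that vanish on~$\fk$ integrate to one-parameter groups of
  automorphisms of~$G$. So in the first case they have trace zero, and
  $[\xi_G] = 0$ by Proposition~\ref{prop:var}. For each
  manifold~$N$, the volume is thus constant along $C^2$-paths
  in~$\Hom(\pi_1(N),G)$. By Proposition~\ref{prop:comp}, it takes only
  finitely many values. Hence, $D(N,\Gamma\backslash X)$ is finite.

  In the second case, let $(\varphi_t)_t$ be a one-parameter group of
  automorphisms whose generator~$\delta$ has non-zero trace. The
  nilradical~$L$ of~$G$ is simply connected, because its maximal
  compact subgroup is normal in~$G$. By Mostow's theorem, $L$ is the
  Malcev completion of~$\Lambda := \Gamma\cap L$. By Whitehead's lemma,
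  $\delta$ agrees with some~$\ad y$ on a Levi subalgebra. Derivations
  map the radical into~$\fl$, so $\delta' := \delta - \ad y$ maps all
  of~$\fg$ into~$\fl$. Now
  \[ c(g) := \tfrac{d}{dt}\big|_{t=0}\,\varphi_t(g)\cdot g^{-1}
     - \bigl(y - \Ad(g)y\bigr)
  \]
  is a smooth cocycle on~$G$ with differential~$\delta'$. As $G$ is
  connected, $c$ has values in~$\fl$. Its restriction to~$\Gamma$ has
  trace $\tr(\delta'|_\fl) = \tr\delta' = \tr\delta \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
  We combine Proposition~\ref{prop:tame} with
  Theorems~\ref{thm:tamegeom} and~\ref{thm:flex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
  Theorems~\ref{thm:tamegeom} and~\ref{thm:flex} apply to the action
  of a simply connected nilpotent group on itself. Dixmier and
  Lister~\cite{DL} found an $8$-dimensional rational nilpotent Lie
  algebra all of whose derivations are nilpotent. The corresponding
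  nilmanifolds are strongly inflexible, and
  Proposition~\ref{prop:known} provides the semi-norm.
\end{proof}

\section{Bundles over manifolds with hyperbolic fundamental group}\label{sec:bundles}

In general, the bundles in Theorem~\ref{thm:main}(b) are not
geometric. We will show that every map to the base consists of a part
of bounded complexity and a part that maps to a graph
(Section~\ref{subsec:thick}). This reduces the computation of degrees
to the fibre (Section~\ref{subsec:fibre}). For nilmanifold fibres, the
degrees then turn out to be critical values of a polynomial
(Section~\ref{subsec:nilbundle}).

\subsection{A thick-thin decomposition}\label{subsec:thick}

The input is the following theorem. Its use to bound the complexity of
maps from $2$-complexes goes back to Rips and Sela and to
Delzant~\cite{Delzant}.

\begin{thm}[canonical representatives~{\cite[Sections~3, 4]{RS}}]\label{thm:RS}
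  Let $Q$ be a torsion-free hyperbolic group with a finite generating
  set, and let $q \in \N$. Then there is a~$\lambda$ with the following
  property: Given $q$~triples $(g_1,g_2,g_3)$ in~$Q$ with~$g_1g_2g_3 =
  1$, their entries~$g$ can be represented by
  $(\lambda,\lambda)$-quasi-geodesic words~$w(g)$, compatibly with
  inversion, such that for each triple the words are concatenations
  \[ w(g_i) = u_i\, c_i\, u_{i+1}^{-1} \qquad (i \in \Z/3),
  \]
  where the~$c_i$ have length at most~$\lambda$ and $c_1c_2c_3 = 1$
  in~$Q$.
\end{thm}

A \emph{cocycle} on a simplicial complex with values in a group is a
labelling of the oriented edges that is compatible with inversion and
has trivial product around each triangle.

\begin{prop}[thick-thin decomposition]\label{prop:thick}
  Let $Q$ be a torsion-free hyperbolic group, let $F \to Q$ be an
  epimorphism from a finitely generated free group, and let $N$ be a
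  manifold of dimension at least~$2$. Then there is a~$C$ such that for
  every homomorphism~$\varphi \colon \pi_1(N) \to Q$ there exist
  \begin{itemize}
  \item a triangulation of~$N$ with at most~$C$ simplices and
    subcomplexes $N_+$, $N_-$ with~$N = N_+ \cup N_-$,
  \item a $Q$-valued cocycle~$a$ on~$N$ with holonomy~$\varphi$, and
  \item an $F$-valued cocycle~$b$ on~$N_-$ that lifts~$a|_{N_-}$,
  \end{itemize}
  such that the values of~$a$ on~$N_+$ and the values of~$b$ on~$N_+
  \cap N_-$ have word length at most~$C$.
\end{prop}

\begin{proof}
  We fix a triangulation~$T$ of~$N$ with ordered vertices and work in
  the Cayley graph of~$Q$. All choices on the universal
  covering~$\widetilde T$ are made $\varphi$-equivariantly. We write
  $O(1)$ for quantities bounded in terms of $T$ and~$F \to Q$ alone.

  Choose a point~$x_v \in Q$ for each vertex~$v$
  of~$\widetilde T$. Theorem~\ref{thm:RS} gives quasi-geodesic
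  paths~$w_{uv}$ from $x_u$ to~$x_v$ for all edges~$uv$. For each
  triangle~$uvv'$, we choose a centre of the geodesic triangle on
  $x_u,x_v,x_{v'}$. The paths $w_{uv}$ and~$w_{uv'}$ have a common
  initial segment that ends within~$O(1)$ of this centre. For a
  simplex~$\sigma$, let $Z_\sigma$ consist of the points~$x_v$
  with~$v \in \sigma$ and the centres of the triangles of~$\sigma$.

  \emph{Step~1: a coarse map.}
  We define a (possibly discontinuous) map~$h$ from~$\widetilde T$ to
  the Cayley graph by iterated coning: If $v$ is the first vertex
  of~$\sigma$ and $y$ lies in the opposite face, then $h((1-t)v + ty)$
  is the point at fraction~$t$ of a chosen geodesic from~$x_v$
  to~$h(y)$. By induction on~$\dim\sigma$, hyperbolicity gives:
  \begin{itemize}
  \item[(i)] The set $h(\sigma)$ is within~$O(1)$ of the union of the
    geodesics between the points~$x_v$ with~$v \in \sigma$.
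  \item[(ii)] Every point of~$\sigma$ has a neighbourhood whose image
    has diameter~$O(1)$.
  \item[(iii)] For each~$z$, the function $y \mapsto d(h(y),z)$
    on~$\sigma$ is within~$O(1)$ of a function~$\phi_{\sigma,z}$ given
    by a fixed semi-algebraic expression in~$y$ and the distances
    $d(x_u,x_v)$, $d(x_v,z)$ with~$u,v \in \sigma$.
  \end{itemize}
  For~(iii), one uses that the point~$x$ at fraction~$t$ of a
  geodesic~$[x',x'']$ of length~$\ell$ satisfies
  \[ d(x,z) = \max\bigl\{ d(x',z) - t\ell,\; d(x'',z) - (1-t)\ell \bigr\} + O(1).
  \]

  \emph{Step~2: the triangulation.}
  Let $R$ be a constant that is large compared with all terms~$O(1)$
  in this proof; none of them depends on~$R$. The sets
  \[ \{ y \in \sigma \mid \phi_{\sigma,z}(y) \leq R\}
     \qquad (z \in Z_\sigma)
  \]
  descend to finitely many subsets of~$N$ that vary in a fixed
  semi-algebraic family. By semi-algebraic triviality and
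  triangulation~\cite[Chapter~9]{BCR}, $N$ has a triangulation with a
  bounded number of simplices that is compatible with these sets and
  with the simplices of~$T$.

  For a closed simplex~$s$ of the lifted triangulation, let
  $\sigma(s)$ be the smallest simplex of~$\widetilde T$
  containing~$s$. By (ii) and~(iii), with a fixed choice of the two
  constants, at least one of the following holds:
  \[ \operatorname{diam} h(s) \leq 2R + O(1),
     \qquad\qquad
     d\bigl(h(s),Z_{\sigma(s)}\bigr) \geq R - O(1).
  \]
  We call~$s$ \emph{short} or \emph{far}, respectively. Both properties
  pass to faces. Let $N_+$ consist of the short simplices and $N_-$ of
  the far ones.

  \emph{Step~3: paths along far simplices.}
  Let $s$ be far. The union of the geodesics in~(i) for~$\sigma(s)$ is
  approximated by a finite tree, with additive
  error~$O(1)$~\cite[Chapitre~2]{GH}. By~(ii), the set~$h(s)$ is
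  coarsely connected, and it stays far from the marked points and the
  branch points. So it lies along a single edge of this tree. That edge
  splits the vertices of~$\sigma(s)$ into two non-empty sets. We call
  an edge~$uv$ of~$\sigma(s)$ \emph{crossing} if it joins the two sets.
  By the Morse lemma, there is an~$r = O(1)$, independent of~$s$, such
  that for crossing edges the path~$w_{uv}$ has a vertex within~$r$ of
  each point of~$h(s)$. For the other edges of~$\sigma(s)$, the path
  has distance at least~$R - O(1)$ from~$h(s)$.

  For a crossing edge~$uv$, let $w_s$ be the subpath of~$w_{uv}$
  between the first and the last vertex within distance~$r$
  of~$h(s)$. If $uv'$ is also crossing, then $w_{uv}$ and~$w_{uv'}$
  coincide until they come close to the centre of~$uvv'$, and
  afterwards both have distance at least~$R - O(1)$ from~$h(s)$. So
  they define the same path~$w_s$. As the crossing edges form a
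  complete bipartite graph, $w_s$ does not depend on the crossing
  edge, up to reversal.

  If $s'$ is a face of~$s$, then edges that are crossing for~$s'$ are
  crossing for~$s$. Hence, $w_{s'}$ is the subpath of~$w_s$ between the
  first and the last vertex within distance~$r$ of~$h(s')$.

  \emph{Step~4: the cocycles.}
  For a far vertex~$\nu$ of the new triangulation, let $y_\nu \in Q$ be
  a chosen end of~$w_\nu$. It marks a position on~$w_s$ for each far
  simplex~$s$ that contains~$\nu$. For the other vertices, let $y_\nu
  \in Q$ be a point closest to~$h(\nu)$. We set $a(\nu\nu') :=
  y_\nu^{-1} y_{\nu'}$. For a far edge, let $b(\nu\nu')$ be the word
  read along~$w_{\nu\nu'}$ between the two marked positions. For a far
  triangle~$s$, all three positions lie on~$w_s$; so $b$ is a cocycle.

  On short edges, $a$ has length at most~$2R + O(1)$. If an edge~$s$ is
  short and far, then $w_s$ is a quasi-geodesic whose ends have bounded
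  distance. Thus, $b(s)$ has bounded length as well.
\end{proof}

\subsection{Reduction to the fibre}\label{subsec:fibre}

Let $p \colon M \to B$ be a fibre bundle of manifolds with fibre~$Y$,
where $B$ is aspherical, $n := \dim B \geq 2$, and $Q := \pi_1(B)$ is
hyperbolic. Let $k := \dim Y$ and $d := n+k$. We choose an embedded
wedge of circles~$B_- \subset B$ such that $F := \pi_1(B_-) \to Q$ is
surjective, and an open ball~$O \subset B \setminus B_-$ with
centre~$x$. We write $M_- := p^{-1}(B_-)$ and identify~$Y$
with~$p^{-1}(x)$.

\begin{cor}\label{cor:normal}
  Suppose that $D(N,M)$ is infinite. Then there are a triangulation
  $N = N_+ \cup N_-$, a map~$g \colon N_+ \to B$, and maps~$f_j \colon
  N \to M$, $j \in \N$, of pairwise different degrees that send all
  vertices to the base point and satisfy
  \[ p\circ f_j|_{N_+} = g
     \qquad\text{and}\qquad
     f_j(N_-) \subset M_-.
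  \]
\end{cor}

\begin{proof}
  We apply Proposition~\ref{prop:thick} to a sequence of maps with
  different degrees, composed with~$p$. After passing to a subsequence
  and reparametrising~$N$, we may assume that the oriented
  triangulation, the subcomplexes, $a|_{N_+}$, and $b|_{N_+\cap N_-}$
  do not depend on~$j$. As $B$ and~$B_-$ are aspherical, we can
  realise~$b|_{N_+\cap N_-}$ by a map to~$B_-$, extend it to a map~$g
  \colon N_+ \to B$ that realises~$a$, and extend it, for each~$j$, to a
  map $N_- \to B_-$ that realises the $j$-th cocycle~$b$. The resulting
  maps~$N \to B$ are homotopic to the given ones. The claim now follows
  by lifting homotopies, since $Y$ is connected.
\end{proof}

In this situation, $U := g^{-1}(O)$ is an open subset of~$N$ that is
disjoint from~$N_-$. Let $\beta \in H^n(O,O\setminus\{x\};\Z)$ be the
orientation class. Capping~$g^*\beta$ with the orientation class
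of~$U$ along~$g^{-1}(x)$ gives a class~$z \in H_k(U;\Z)$ that does not
depend on~$j$. The maps~$f_j$ send~$U$ to~$p^{-1}(O) \simeq Y$. For a
suitable orientation of~$Y$, naturality of the cap product shows that
\begin{equation}\label{eq:fibre}
  (f_j)_*(z) = \deg f_j \cdot [Y].
\end{equation}
We represent a positive multiple~$q\cdot z$ by a map~$Z \to U$ from a
possibly disconnected manifold~$Z$.

\begin{proof}[Proof of Theorem~\ref{thm:inherit}]
  If $D(N,M)$ is infinite, then the maps~$Z \to Y$ induced by the~$f_j$
  have pairwise different degrees, by Equation~\eqref{eq:fibre}. So
  $D(Z',Y)$ is infinite for some component~$Z'$ of~$Z$.
\end{proof}

\subsection{Nilmanifold fibres}\label{subsec:nilbundle}

\begin{thm}\label{thm:bundle}
  Let $p \colon M \to B$ be as in Section~\ref{subsec:fibre}, where $n
  \geq 3$ and $Y = \Lambda\backslash L$ is a nilmanifold. Then $M$ is
  strongly inflexible if and only if $\Gamma := \pi_1(M)$ has no
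  dilation along~$\Lambda$.
\end{thm}

\begin{proof}
  One implication is contained in Theorem~\ref{thm:flex}. For the
  other, suppose that there is no dilation along~$\Lambda$, and assume
  for a contradiction that $D(N,M)$ is infinite. We use
  Corollary~\ref{cor:normal} and write $N_0 := N_+ \cap N_-$. The
  map~$g$ defines a $Q$-valued cocycle~$a$ on~$N_+$ and an $F$-valued
  cocycle~$b$ on~$N_0$. We normalise the volume form on~$L$
  by~$\vol(Y) = 1$. It is $\Gamma$-invariant, because $M$ and~$B$ are
  oriented.

  \emph{Step~1: the degrees are values of a polynomial.}
  Let $\Gamma_\R$ be the extension of~$Q$ by~$L$ from
  Section~\ref{sec:flex}. As $F$ is free, $\Gamma_\R \times_Q F \cong L
  \rtimes F$. Hence, there is a homomorphism
  \[ \chi \colon \Gamma_\R \times_Q F \longrightarrow H := L \rtimes \Aut(L)
  \]
  that is the identity on~$L$. The group~$H$ is real algebraic. Through
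  $\chi$, the group $\pi_1(M_-) = \Gamma\times_Q F$ acts on the Lie
  algebra~$\fh$ of~$H$, with submodule~$\fl$.

  Let $W$ be the set of all pairs~$(\rho,\sigma)$, where $\rho$ is a
  $\Gamma_\R$-valued cocycle on~$N_+$ that lifts~$a$, and $\sigma$ is
  an $H$-valued cocycle on~$N_-$ with
  \[ \sigma = \chi(\rho,b) \quad\text{on~$N_0$}.
  \]
  The values of~$\rho$ lie in prescribed cosets of~$L$, so $W$ is a
  real algebraic set. Each~$f_j$ defines a point~$w_j \in W$.

  Because $g(U) \subset O$, the holonomy of~$\rho$ restricts to a
  representation of the fundamental group of each component of~$Z$
  in~$L$. Let $\Phi(\rho,\sigma)$ be the sum of their volumes, divided
  by~$q$. By Remark~\ref{rem:poly}, $\Phi$ is a polynomial function
  on~$W$, and $\Phi(w_j) = \deg f_j$ by Equation~\eqref{eq:fibre}.

  We partition~$W$ into finitely many smooth semi-algebraic
  manifolds. On each of them, $\Phi$ has only finitely many critical
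  values~\cite[Chapter~9]{BCR}. So there are an index~$j$ and a smooth
  path~$(\rho_t,\sigma_t)_t$ in~$W$ through~$w_j$ along which $\Phi$
  has a derivative~$\Phi' \neq 0$ at~$w_j$. We write $f := f_j$ and
  will show that $\Phi' = 0$.

  \emph{Step~2: the derivative.}
  With local coefficients pulled back by~$f$, the tangent
  vector at~$w_j$ gives classes
  \[ \kappa := [\dot\rho\cdot\rho^{-1}] \in H^1(N_+;\fl)
     \qquad\text{and}\qquad
     \widehat\kappa := [\dot\sigma\cdot\sigma^{-1}] \in H^1(N_-;\fh).
  \]
  On~$N_0$, the class~$\widehat\kappa$ is the image of~$\kappa$ under
  the inclusion~$\fl \subset \fh$.

  Let $\xi_0 \in H^{k-1}(Y;\fl^*) \cong H^{k-1}(p^{-1}(O);\fl^*)$ be the
  class defined by the cocycle~$\xi_L$ of Proposition~\ref{prop:var}.
  By excision, $p^*\beta \cup \xi_0$ lies in~$H^{d-1}(M,M\setminus
  Y;\fl^*)$. Let
  \[ \xi \in H^{d-1}(M,M_-;\fl^*)
  \]
  be its restriction. Moreover, let $\zeta \in H_d(N_+,N_0;\R) \cong
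  H_d(N,N_-;\R)$ be the image of~$[N]$. Proposition~\ref{prop:var} and
  the definition of~$z$ give
  \begin{equation}\label{eq:der}
    \Phi' = \pm\langle \kappa\cup f^*\xi_0, z\rangle
          = \pm\langle \kappa\cup f^*\xi, \zeta\rangle.
  \end{equation}

  \emph{Step~3: Poincar\'e duality.}
  Let $c \in Z^1(\Gamma;\fl)$. The representations $e^{t\delta_c}|_\Lambda
  \colon \Lambda \to L$ have volume~$e^{t\cdot\tr c}$. Applying
  Proposition~\ref{prop:var} to this path, we obtain
  \[ \bigl\langle [c]\cup\xi, [M]\bigr\rangle
     = \pm\bigl\langle [c|_\Lambda]\cup\xi_0, [Y]\bigr\rangle
     = \pm\tr c = 0.
  \]
  By Poincar\'e duality, $\xi$ has trivial image
  in~$H^{d-1}(M;\fl^*)$. So $\xi$ is the image of a class~$\Xi \in
  H^{d-2}(M_-;\fl^*)$ under the connecting homomorphism.

  Because $n \geq 3$, we have $\dim M_- = k+1 < d-1$, whence
  \[ H^{d-1}\bigl(M_-;(\fh/\fl)^*\bigr) = 0.
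  \]
  Therefore, $\Xi$ lifts to a class~$\widehat\Xi \in
  H^{d-2}(M_-;\fh^*)$. Equation~\eqref{eq:der} becomes
  \[ \Phi' = \pm\langle \kappa\cup f^*\Xi, \partial\zeta\rangle
           = \pm\langle \widehat\kappa\cup f^*\widehat\Xi, \partial\zeta\rangle,
  \]
  where $\partial\zeta \in H_{d-1}(N_0;\R)$. The class $\widehat\kappa
  \cup f^*\widehat\Xi$ is defined on all of~$N_-$, and $\partial\zeta$
  vanishes in~$H_{d-1}(N_-;\R)$ because $\zeta$ comes from~$[N]$. Hence,
  $\Phi' = 0$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
  It suffices to consider rational cocycles. In the exact sequence
  \[ H^1(\Gamma;V) \longrightarrow \End_Q(V) \longrightarrow H^2(Q;V),
  \]
  the first map is $[c] \mapsto \delta_c$ and the second one is
  $\delta \mapsto \pm\delta_*e$. So there is a dilation along the
  fibre group if and only if some~$\delta \in \End_Q(V)$ satisfies
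  $\delta_*e = 0$ and~$\tr\delta \neq 0$.

  Such a~$\delta$ is not nilpotent. Its Fitting decomposition~$V = V_1
  \oplus V_2$ has a summand~$V_2 \neq 0$ on which $\delta$ is
  invertible, and the corresponding component of~$e$ is zero.
  Conversely, given such a decomposition, we take $\delta$ to be the
  projection onto~$V_2$. Now Theorem~\ref{thm:bundle} applies.
\end{proof}

\section{Completing the classification}\label{sec:final}

It remains to combine the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:known}, conditions (1) and~(2) are equivalent
  and imply~(3). By Theorem~\ref{thm:flex}, (3) implies~(4).

  Suppose that (4) holds. In case~(b), Theorem~\ref{thm:bundle} shows
  that $M$ is strongly inflexible. In case~(a), the universal
  covering~$X$ of~$M$ is a homogeneous Riemannian
  manifold~\cite{Singer}. The identity component of its isometry group
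  is transitive and contains a finite index subgroup~$\Gamma$
  of~$\pi_1(M)$. A Lie group that acts properly and effectively on~$X$
  preserves a Riemannian metric, and so its dimension is bounded in
  terms of~$\dim X$. We can therefore enlarge this identity component
  to a maximal geometry~$(X,G)$, and $\Gamma$ is a uniform lattice
  in~$G$. By Proposition~\ref{prop:tame}, $G$ is tame. As $\Gamma$ has
  no dilation, Theorem~\ref{thm:tamegeom} shows that $\Gamma\backslash
  X$ is strongly inflexible. By Remark~\ref{rem:cover}, so is~$M$.
\end{proof}

The hypothesis~$\dim B \geq 3$ is used in the last step of the proof
of Theorem~\ref{thm:bundle}. We make no claim about nilmanifold
bundles over surfaces that are covered neither by case~(a) nor by
Theorem~\ref{thm:inherit}. In another direction, torsion-free
acylindrically hyperbolic groups have no non-trivial nilpotent normal
subgroups and hence no dilations.

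\begin{question}
  Is every oriented closed connected aspherical manifold with
  acylindrically hyperbolic fundamental group strongly inflexible?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCG} G.~Besson, G.~Courtois, S.~Gallot.
  In\'egalit\'es de Milnor--Wood g\'eom\'etriques,
  \emph{Comment.\ Math.\ Helv.}~82, 2007.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy.
  \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BG} R.~Brooks, W.~Goldman.
  Volumes in Seifert space, \emph{Duke Math.~J.}~51, 1984.

\bibitem{CMV} C.~Costoya, V.~Mu\~noz, A.~Viruel.
  On strongly inflexible manifolds, arXiv:2101.01961.

\bibitem{CL} D.~Crowley, C.~L\"oh.
  Functorial semi-norms on singular homology and (in)flexible manifolds,
  \emph{Algebr.\ Geom.\ Topol.}~15, 2015.

\bibitem{Delzant} T.~Delzant.
  L'image d'un groupe dans un groupe hyperbolique,
  \emph{Comment.\ Math.\ Helv.}~70, 1995.

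\bibitem{DLSW} P.~Derbez, Y.~Liu, H.~Sun, S.~Wang.
  Volume of representations and mapping degree, \emph{Adv.\ Math.}~351, 2019.

\bibitem{DSW} P.~Derbez, H.~Sun, S.~Wang.
  Finiteness of mapping degree sets for $3$-manifolds,
  \emph{Acta Math.\ Sin.\ (Engl.\ Ser.)}~27, 2011.

\bibitem{DL} J.~Dixmier, W.~G.~Lister.
  Derivations of nilpotent Lie algebras,
  \emph{Proc.\ Amer.\ Math.\ Soc.}~8, 1957.

\bibitem{vdDM} L.~van den Dries, C.~Miller.
  Geometric categories and o-minimal structures, \emph{Duke Math.~J.}~84, 1996.

\bibitem{FL} D.~Fauser, C.~L\"oh.
  Exotic finite functorial semi-norms on singular homology, arXiv:1605.04093.

\bibitem{Geng} A.~Geng.
  When are radicals of Lie groups lattice-hereditary?,
  \emph{New York J.~Math.}~21, 2015.

\bibitem{GH} \'E.~Ghys, P.~de la Harpe (eds.).
  \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov},
  Birkh\"auser, 1990.

\bibitem{GW} C.~S.~Gordon, E.~N.~Wilson.
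  Isometry groups of Riemannian solvmanifolds,
  \emph{Trans.\ Amer.\ Math.\ Soc.}~307, 1988.

\bibitem{Iwasawa} K.~Iwasawa.
  On some types of topological groups, \emph{Ann.\ of Math.}~50, 1949.

\bibitem{Loeh} C.~L\"oh.
  Finite functorial semi-norms and representability,
  \emph{Int.\ Math.\ Res.\ Not.}, 2016.

\bibitem{Mostow} G.~D.~Mostow.
  Arithmetic subgroups of groups with radical, \emph{Ann.\ of Math.}~93, 1971.

\bibitem{Neo} C.~Neofytidis.
  On a problem of Hopf for circle bundles over aspherical manifolds
  with hyperbolic fundamental groups, arXiv:1712.03582.

\bibitem{NSTWW} C.~Neofytidis, H.~Sun, Y.~Tian, S.~Wang, Z.~Wang.
  Maps between circle bundles: Fiber-preserving, finiteness and
  realization of mapping degree sets, arXiv:2505.16285.

\bibitem{Pickel} P.~F.~Pickel.
  Rational cohomology of nilpotent groups and Lie algebras,
  \emph{Comm.\ Algebra}~6, 1978.

\bibitem{Rez} A.~Reznikov.
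  Volumes of discrete groups and topological complexity of homology spheres,
  \emph{Math.\ Ann.}~306, 1996.

\bibitem{RS} E.~Rips, Z.~Sela.
  Canonical representatives and equations in hyperbolic groups,
  \emph{Invent.\ Math.}~120, 1995.

\bibitem{Singer} I.~M.~Singer.
  Infinitesimally homogeneous spaces,
  \emph{Comm.\ Pure Appl.\ Math.}~13, 1960.

\bibitem{Spe} P.~Speissegger.
  The Pfaffian closure of an o-minimal structure,
  \emph{J.~Reine Angew.\ Math.}~508, 1999.

\bibitem{Thom} R.~Thom.
  Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables,
  \emph{Comment.\ Math.\ Helv.}~28, 1954.

\bibitem{Wang} S.~Wang.
  Non-zero degree maps between $3$-manifolds,
  \emph{Proceedings of the ICM, Beijing 2002}, Vol.~II.

\end{thebibliography}

\end{document}
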